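\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assum}{Assumption}
\newtheorem{conv}{Convention}
\newcommand{\PP}{\boldsymbol{P}}
\newcommand{\EE}{\boldsymbol{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{On a Counting Proof for the Distribution of Age of Information in Time-varying Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Age of Information (AoI) measures how old the data held by a receiver are. Xu, Wang, and Gautam determined its distribution at every time in an $M_t/G/1/1$ queue with time-varying probabilistic preemption. Their proof sets up partial differential equations (PDEs) in four variables, solves four subsystems, and afterwards checks that derivatives exist. In this paper, we prove their theorem without PDEs. At any time, at most one packet is in service, and at most one packet has left the server in its current idle period. Computing the expected numbers of these packets gives two identities, from which all four equations of the theorem follow. The identities also give the joint distribution of the whole system state. Uniqueness and piecewise differentiability then require only bounded convergence and Gronwall's inequality. For differentiability, we make precise the original requirement that the initial density be piecewise continuous, and we show by example that a purely pointwise reading would make that part of the theorem false.
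\end{abstract}

\section{Introduction}

A sensor that harvests its energy, or that reports only when an event occurs, produces updates at a rate that changes over time. The freshness of these updates at the receiver is measured by the AoI \cite{kaul}. Such a system need not have a steady state, so the quantity of interest is the probability $\Phi(t,x)$ that the AoI at a given time $t$ is at most $x$.

Xu, Wang, and Gautam \cite[Theorem 1]{xwg} characterized this probability for the $M_t/G/1/1$ queue with probabilistic preemption by four integral equations, and established piecewise differentiability of the solution. Their proof derives forward PDEs for the AoI, the packet age, and the remaining workload, assuming that the derivatives exist. It solves four marginal subsystems along characteristics, each with an unknown function to be fitted to initial or boundary data. It then returns to differentiability, using a Lebesgue decomposition of the processing time distribution, an existence theorem for Volterra equations with discontinuous kernels, and a theorem on the dependence of such equations on a parameter.

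In this paper, we obtain the same theorem from the sample paths. We follow the time stamp of the receiver's information, which changes only when a packet finishes processing, and ask which packet is responsible for the state of the server at time $t$. The contributions are as follows:
\begin{itemize}
\item \textbf{(Exact solution by counting):} One counting formula, applied once to an idle server and once to a busy server, yields the four equations. No differential equation is solved and no smoothness of the unknown functions is assumed. Existence needs no separate argument, because the probabilities themselves are shown to be a solution.
\item \textbf{(Elementary proof of regularity):} In time-stamp coordinates, the kernel of the Volterra equation does not depend on the threshold. The Gronwall estimate that gives uniqueness therefore also gives differentiability in the threshold. We obtain piecewise differentiability along every straight line, and treat continuous, discrete, and mixed processing times together.
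\item \textbf{(Role of the initial condition):} The initial density is called piecewise continuous in \cite{xwg}, and the proof there passes this property to its marginals. We state a definition under which this step is valid, and show that pointwise continuity is not enough. The definition matters only for the regularity assertion.
\end{itemize}

Section \ref{sec:related} discusses earlier work. Section \ref{sec:model} describes the model and derives the two identities. Section \ref{sec:solution} states the theorem and examines the initial condition, and Section \ref{sec:conclusion} concludes. Appendix \ref{app:proof} deduces the theorem from the identities.

\section{Related work}\label{sec:related}

Our argument combines ideas from the study of AoI distributions with ideas from time-varying queues.

\subsection{Distribution of AoI}

Inoue \emph{et al.} \cite{inoue} described the AoI through the time stamp displayed at the receiver and found a general formula for its stationary distribution. Kesidis \emph{et al.} \cite{kesidis} used Palm calculus for stationary bufferless systems with pushout or blocking, which are the two extreme preemption rules of our model. Moltafet \emph{et al.} \cite{moltafet} treated the stationary $M/G/1/1$ queue with probabilistic preemption. For periodic sampling, Inoie and Inoue \cite{inoie} obtained a transient distribution by noting that the AoI exceeds $x$ exactly when no packet from the last $x$ time units has been received. The corresponding substitution $u=t-x$ is also used in \cite{xwg}, once the equations have been derived, for computation and in the regularity proof.

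\subsection{Time-varying queueing systems}

Writing the mean number of customers at time $t$ as an integral over their arrival times is the transient Little's law of Bertsimas and Mourtzinou \cite{bertsimas}. Fralix and Ria\~no \cite{fralix} derived and extended it with Palm measures. Our busy-state identity is a law of this kind. Without preemption, its consequence for the idle probability is the normalization condition for Poisson processes with dead time in Deger \emph{et al.} \cite{deger}. More recently, Karasakal \emph{et al.} \cite{karasakal} derived ordinary differential equations for the mean AoI in time-varying priority queues with exponential service.

The theorem proved here is due to \cite{xwg}, and we know of no other proof of it. The counting principle is classical. What we add is its application to this theorem and the shorter regularity argument.

\section{System model and the counting framework}\label{sec:model}

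Section \ref{subsec:model} recalls the model of \cite{xwg}, and Section \ref{subsec:count} derives one identity for each state of the server.

\subsection{System model}\label{subsec:model}

Packets are sampled at the points of a Poisson process with rate $\lambda(t)$ and are offered to a server with no waiting room. Their processing times are independent with distribution function $F$, and we write $\bar F=1-F$. An idle server admits every arrival. A busy server admits an arrival at time $t$ with probability $\theta(t)$, in which case the packet in service is lost. Otherwise the arrival is lost.

The \emph{stamp} of a packet is its sampling time. Let $U(t)$ be the stamp of the last packet fully processed by time $t$, so that the AoI is $\Delta(t)=t-U(t)$. Let $A(t)$ and $W(t)$ be the age and the remaining processing time of the packet in service, both zero when the server is idle. Sample paths are right-continuous. The initial state $(\Delta_0,A_0,W_0)$ is independent of the later input. Thus $U(0)=-\Delta_0$, and a packet present at time $0$ has stamp $-A_0$. As in \cite{xwg}, put
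\begin{gather*}
H(t,x,y,z)=\PP\big(\Delta(t)\le x,\ A(t)\le y,\ W(t)\le z\big),\\
\Phi(t,x)=H(t,x,\infty,\infty),\qquad M(t,x)=H(t,x,0,0),\qquad G(t,y,z)=H(t,\infty,y,z),
\end{gather*}
and let $G_z(t,y,0)$ be the right derivative of $G$ at $z=0$.

A set is \emph{locally finite} if it has finitely many points in each bounded interval. A function of one variable is \emph{piecewise} continuous, or differentiable, if it is so outside a locally finite set. The hypotheses of \cite{xwg} are the following.

\begin{assum}\label{as:1}
(1) The functions $\lambda>0$ and $\theta\in[0,1]$ are piecewise continuous, with finite one-sided limits, and piecewise differentiable. (2) The distribution function $F$ has no singular continuous part, is piecewise differentiable, and has $F(0)=0$.
\end{assum}

\begin{assum}\label{as:2}
Almost surely, (1) $\Delta_0>0$, (2) $A_0<\Delta_0$, and (3) $A_0=0$ if and only if $W_0=0$. Moreover, (4) on $\{W_0>0\}$ the initial state has a piecewise continuous density $h(x,y,z)$, and (5) $M(0,\cdot)$ is piecewise differentiable.
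\end{assum}

We take $\lambda$ and $\theta$ right-continuous, which does not change the law of the system. Piecewise continuity in three variables is not defined in \cite{xwg}. We understand it as follows, for reasons given in Section \ref{subsec:initial}.

\begin{conv}\label{conv}
The density $h$ is piecewise continuous if (a) the slices $x\mapsto h(x,\cdot,\cdot)$, $y\mapsto h(\cdot,y,\cdot)$, and $z\mapsto h(\cdot,\cdot,z)$ are piecewise continuous maps into $L^1$, and (b) for each $z$, the function $y\mapsto\int_0^\infty h(x,y,z)\dd x$ is piecewise continuous and locally integrable.
\end{conv}

\subsection{The counting framework}\label{subsec:count}

Toss each packet's preemption coin in advance, and call an arrival at time $r$ \emph{forcing} with probability $\theta(r)$. A packet is then admitted exactly when it is forcing or finds the server idle. The probabilities that $(r,t]$ contains no forcing arrival, and no arrival at all, are
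\[
p(r,t)=e^{-\int_r^t\lambda(v)\theta(v)\dd v}\qquad\text{and}\qquad q(r,t)=e^{-\int_r^t\lambda(v)\dd v}.
\]
For a threshold $u\in[-\infty,\infty)$, write $u_+=\max\{u,0\}$ and define
\begin{gather*}
m(t,u)=\PP\big(U(t)\ge u,\ W(t)=0\big),\qquad b(t,u)=\PP\big(U(t)\ge u,\ W(t)>0\big),\\
a(t,u)=\lambda(t)\big(m(t,u)+\theta(t)b(t,u)\big).
\end{gather*}
These functions vanish for $t<u$, and
\begin{equation}\label{eq:dict}
M(t,x)=m(t,t-x),\qquad \Phi(t,x)=m(t,t-x)+b(t,t-x).
\end{equation}
The total admission rate is
\begin{equation}\label{eq:rate}
a(t):=a(t,-\infty)=\lambda(t)\theta(t)+\lambda(t)\big(1-\theta(t)\big)M(t,\infty).
\end{equation}

Arrival times have densities, and so does $W_0$ on $\{W_0>0\}$. Hence, almost surely, no arrival coincides with a completion, and neither occurs at a given time $t$. So $U$ and the idle or busy status are almost surely constant near $t$. It follows that $m(\cdot,u)$ and $b(\cdot,u)$ are continuous.

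Label each arrival by its arrival time $r$ and its processing time $s$.

\begin{lem}\label{lem:count}
Let $C_{r,s}$ be a jointly measurable family of events, with $C_{r,s}$ determined by the arrivals strictly after $r$. The expected number of admitted arrivals $(r,s)$ for which $U(r-)\ge u$ and $C_{r,s}$ occurs is
\[
\iint a(r,u)\,\PP(C_{r,s})\dd r\dd F(s).
\]
\end{lem}
\begin{IEEEproof}
The Mecke equation \cite[Theorem 4.1]{last} states that a Poisson process $\Pi$ with $\sigma$-finite intensity measure $\nu$ satisfies
\[
\EE\sum_{\xi\in\Pi}f(\xi,\Pi)=\int\EE f(\xi,\Pi+\delta_\xi)\,\nu(\mathrm{d}\xi)
\]
for every measurable $f\ge0$. Apply it, conditionally on the initial state, to the arrivals marked with their processing times and coins. Adding a packet at time $r$ changes neither the state at $r-$ nor the event $C_{r,s}$, and these two are independent. Averaged over its coin, the added packet is admitted and finds $U(r-)\ge u$ with probability $m(r,u)+\theta(r)b(r,u)$. Multiply by $\PP(C_{r,s})$ and integrate against $\lambda(r)\dd r\dd F(s)$.
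\end{IEEEproof}

In both applications below at most one packet is counted, so the expected number is a probability.

\subsubsection{Identity for the idle system state}

If the server is idle at time $t$, exactly one of three cases occurs:
\begin{itemize}
\item It has always been idle: $W_0=0$ and there is no arrival in $(0,t]$. Then $U(t)=-\Delta_0$.
\item It has been idle since the initial packet finished: $0<W_0\le t$, there is no forcing arrival in $(0,W_0]$, and there is no arrival in $(W_0,t]$. Then $U(t)=-A_0$.
\item It has been idle since an admitted arrival $(r,s)$ finished: $r+s\le t$, there is no forcing arrival in $(r,r+s]$, and there is no arrival in $(r+s,t]$. Then $U(t)=r$.
\end{itemize}
In the third case we count the packets with $r\ge u$, using Lemma \ref{lem:count} with no restriction on $U(r-)$. This gives
\begin{align}
m(t,u)={}&q(0,t)\,\PP(\Delta_0\le-u,\ W_0=0)+\EE\big[p(0,W_0)\,q(W_0,t)\,1_{\{A_0\le-u,\ 0<W_0\le t\}}\big]\nonumber\\
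&+\iint_{u_+\le r\le t-s}a(r)\,p(r,r+s)\,q(r+s,t)\dd r\dd F(s).\label{eq:idle}
\end{align}

\subsubsection{Identity for the busy system state}

If the server is busy at time $t$, exactly one of two cases occurs:
\begin{itemize}
\item It holds the initial packet: $W_0>t$ and there is no forcing arrival in $(0,t]$. Then $(U(t),A(t),W(t))=(-\Delta_0,\,A_0+t,\,W_0-t)$.
\item It holds an admitted arrival $(r,s)$: $r\le t<r+s$ and there is no forcing arrival in $(r,t]$. Nothing has finished since $r$, so $(U(t),A(t),W(t))=(U(r-),\,t-r,\,r+s-t)$.
\end{itemize}
For $y,z\in[0,\infty]$, Lemma \ref{lem:count} therefore gives
\begin{align}
\PP\big(U(t)\ge u,\ A(t)\le y,\ 0<W(t)\le z\big)={}&p(0,t)\,\PP(\Delta_0\le-u,\ A_0\le y-t,\ t<W_0\le t+z)\nonumber\\
&+\int_{(t-y)_+}^t a(r,u)\,p(r,t)\big(F(t-r+z)-F(t-r)\big)\dd r.\label{eq:busy}
\end{align}
With $b_0(t,u)=\PP(\Delta_0\le-u,\ W_0>t)$, the case $y=z=\infty$ reads
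\begin{equation}\label{eq:b}
b(t,u)=p(0,t)\,b_0(t,u)+\int_0^t\lambda(r)\big(m(r,u)+\theta(r)b(r,u)\big)\,p(r,t)\,\bar F(t-r)\dd r.
\end{equation}

\section{Solution and analysis}\label{sec:solution}

We state the theorem in Section \ref{subsec:exact} and return to Convention \ref{conv} in Section \ref{subsec:initial}.

\subsection{Exact solution}\label{subsec:exact}

As in \cite{xwg}, $H_z(0,\infty,y,z)$ stands for $\int_0^y\int_0^\infty h(x',y',z)\dd x'\dd y'$. For each $y$, this is the actual derivative of $H(0,\infty,y,\cdot)$ at almost every $z$, and under Convention \ref{conv} at every $z$ outside a locally finite set. Where it is not, Equation \eqref{eq:G} below is read as the definition of $G_z$. Those values do not affect the integral in Equation \eqref{eq:M}.

\begin{thm}[Xu, Wang, and Gautam \cite{xwg}]\label{thm:main}
Let Assumptions \ref{as:1} and \ref{as:2} hold, and let $a(\cdot)$ be given by Equation \eqref{eq:rate}.

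(i) For $t,x,y\ge0$,
\begin{align}
\Phi(t,x)={}&M(t,x)+p(0,t)\big(H(0,x-t,\infty,\infty)-H(0,x-t,\infty,t)\big)1_{\{x\ge t\}}\nonumber\\
&+\int_{(t-x)_+}^t\lambda(r)\Big(\theta(r)\Phi(r,x-t+r)+\big(1-\theta(r)\big)M(r,x-t+r)\Big)\bar F(t-r)\,p(r,t)\dd r,\label{eq:Phi}\\
M(t,x)={}&q(0,t)H(0,x-t,0,0)1_{\{x\ge t\}}+\int_{(t-x)_+}^tG_z(r,x-t+r,0)\,q(r,t)\dd r,\label{eq:M}\\
G_z(t,y,0)={}&\int_{(0,\min\{t,y\}]}a(t-s)\,p(t-s,t)\dd F(s)+p(0,t)H_z(0,\infty,y-t,t)1_{\{y\ge t\}},\label{eq:G}\\
M(t,\infty)={}&\int_0^t\lambda(r)\Big(\theta(r)F(t-r)-\big(1-\theta(r)\big)M(r,\infty)\bar F(t-r)\Big)p(r,t)\dd r+p(0,t)H(0,\infty,\infty,t).\label{eq:Minf}
\end{align}

(ii) These equations have exactly one Borel solution with $M(\cdot,\infty)$ and $\Phi$ locally bounded.

(iii) The function $M(\cdot,\infty)$ is continuous and piecewise differentiable. The functions $\Phi$ and $M$ are piecewise differentiable along every straight line in their domain, in particular in $t$, in $x$, and along each characteristic line $t-x=\text{const}$. For each $t$, the function $G_z(t,\cdot,0)$ is piecewise continuous and piecewise differentiable.
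\end{thm}
\begin{IEEEproof}
See Appendix \ref{app:proof}.
\end{IEEEproof}

The integral in Equation \eqref{eq:G} is the Lebesgue--Stieltjes integral of \cite{xwg}, written in the variable $s=t-r$. The proof shows that Equations \eqref{eq:Phi}, \eqref{eq:G}, and \eqref{eq:Minf} are three forms of the busy-state identity, while Equation \eqref{eq:M} is the idle-state identity. Adding Equations \eqref{eq:idle} and \eqref{eq:busy} at $u=t-x$ also gives the full joint distribution $H(t,x,y,z)$. Parts (i) and (ii) hold for any density $h$, and no part uses the derivatives of $\lambda$ or $\theta$.

\subsection{Discussion on the initial condition}\label{subsec:initial}

Convention \ref{conv} asks that piecewise continuity survive integration, which the regularity proof in \cite{xwg} takes for granted. Indeed, suppose that $h$ is continuous in $z$ at $z_0$ for almost every $(x,y)$. By Scheff\'e's lemma, the $z$-slice is then $L^1$-continuous at $z_0$ if and only if the marginal density $\iint h\dd x\dd y$ is finite and continuous there. The same holds for the other two variables.

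By bounded convergence, the convention holds whenever $h$ is bounded, has bounded support, and is continuous off finitely many planes, on which we set it to zero. This covers both initial conditions used in \cite{xwg}, namely $h=0$ and $h=1/(4x)$ on $\{1<x<3,\ 0<y<x,\ 0<z<1\}$.

Some requirement on the marginals is unavoidable, because part (iii) can fail for a density that is continuous everywhere. Let
\[
O=\bigcup_{j\ge1}\Big(1+\frac1{2j+1},\ 1+\frac1{2j}\Big),
\]
let $d(z)$ be the distance from $z$ to the complement of $O$, and put $g_n=\min\{1,nd\}-\min\{1,(n-1)d\}$. The functions $g_n$ are continuous and nonnegative, and $\sum_{n\ge1}g_n=1_O$. Take a continuous probability density $\chi$ on $\mathbb{R}$ supported in $[0,1]$, and start the system busy with density
\[
h(x,y,z)=\frac1{|O|}\sum_{n\ge1}\chi(x-n)\,\chi(y)\,g_n(z),
\]
where $|O|$ is the length of $O$. The sum is locally finite, so $h$ is continuous, and all other parts of Assumption \ref{as:2} hold. However, $W_0$ is uniform on $O$. For $\lambda=\theta=1$ and exponential $F$, Equation \eqref{eq:Minf} gives
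\[
M(t,\infty)=\int_0^tF(s)e^{-s}\dd s+e^{-t}\,\frac{|O\cap[0,t]|}{|O|},
\]
which has a corner at each of the infinitely many points $1+1/j$, $j\ge2$.

\section{Concluding remarks and future research}\label{sec:conclusion}

We have derived the time-dependent AoI distribution of the $M_t/G/1/1$ queue with probabilistic preemption by counting the packet in service and the packet that last emptied the system. The resulting identities are integral equations from the start, so smoothness is deduced from them and is never assumed.

The count uses only the probability that an admitted packet survives until a given time. It may therefore extend to preemption rules that depend on the age of the packet in service, and to processing time distributions that depend on the arrival time. Systems with a waiting room would need a further idea, since the receiver's stamp can change while a packet waits.

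\appendices
\section{Proof of Theorem \ref{thm:main}}\label{app:proof}

The three subsections prove parts (i), (ii), and (iii) in turn.

\subsection{Deriving the four equations}

Equation \eqref{eq:Phi} is Equation \eqref{eq:b} at $u=t-x$, rewritten with Equation \eqref{eq:dict}. The lower limit becomes $(t-x)_+$ because the integrand vanishes for $r<u$.

For Equation \eqref{eq:Minf}, take $u=-\infty$ in Equation \eqref{eq:b} to get
\[
1-M(t,\infty)=p(0,t)\big(1-H(0,\infty,\infty,t)\big)+\int_0^ta(r)\,p(r,t)\,\bar F(t-r)\dd r,
\]
and subtract this from $1=p(0,t)+\int_0^t\lambda(r)\theta(r)p(r,t)\dd r$.

For Equation \eqref{eq:G}, let $\kappa(\sigma)=a(t-\sigma)p(t-\sigma,t)$ for $0\le\sigma\le\min\{t,y\}$, and $\kappa=0$ elsewhere. By Fubini's theorem, Equation \eqref{eq:busy} at $u=-\infty$ becomes
\[
G(t,y,z)-G(t,y,0)=\int\Big(\int_{s-z}^s\kappa(\sigma)\dd\sigma\Big)\dd F(s)+p(0,t)\,1_{\{y\ge t\}}\int_t^{t+z}H_z(0,\infty,y-t,v)\dd v.
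\]
The function $\kappa$ is bounded and left-continuous on $(0,\infty)$, and $F(0)=0$. Dividing by $z$ and letting $z\downarrow0$ gives Equation \eqref{eq:G} by bounded convergence.

For Equation \eqref{eq:M}, take $u=t-x$ in Equation \eqref{eq:idle}. The first terms of the two equations agree. In the other two terms of Equation \eqref{eq:idle}, integrate over the completion time $v$, which is $W_0$ in one and $r+s$ in the other. Their sum is
\[
\int_{u_+}^t\Big[p(0,v)H_z(0,\infty,-u,v)1_{\{u\le0\}}+\int_{(0,v-u_+]}a(v-s)\,p(v-s,v)\dd F(s)\Big]q(v,t)\dd v.
\]
Since $v-u_+=\min\{v,v-u\}$, Equation \eqref{eq:G} identifies the bracket as $G_z(v,v-u,0)$. This proves part (i).

\subsection{Existence and uniqueness of the solution}

Part (i) exhibits a solution. Fix $T>0$ and let $\Lambda=\sup_{[0,T]}\lambda$. Gronwall's inequality states that, for a bounded Borel function $w$ on $[0,T]$,
\begin{equation}\label{eq:gronwall}
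|w(t)|\le c+\Lambda\int_0^t|w(r)|\dd r\ \text{ on }[0,T]\quad\Longrightarrow\quad\sup_{[0,T]}|w|\le c\,e^{\Lambda T}.
\end{equation}
The difference of two solutions of Equation \eqref{eq:Minf} satisfies the hypothesis with $c=0$, so $M(\cdot,\infty)$ is unique. Equations \eqref{eq:G} and \eqref{eq:M} then give $G_z$ and $M$ explicitly. For each $u$, the same argument applies to $t\mapsto\Phi(t,t-u)$ in Equation \eqref{eq:Phi}, extended by zero to $t<u$. This proves part (ii).

\subsection{Existence of derivatives}

Let $Z\subset[0,\infty)$ be a locally finite set containing $0$, the discontinuities of $\lambda$, $\theta$, and the three slices of $h$, and the points where $F$ or $M(0,\cdot)$ is not differentiable. Then $F$ has no atom outside $Z$, and each $a(\cdot,u)$ is continuous outside $Z$. The set of sums $D=Z+Z$ is locally finite and contains $Z$.

\emph{Step 1: The function $G_z$.} Fix $t$. If $y<t$ and $y,\,t-y\notin Z$, the integrand in Equation \eqref{eq:G} is continuous at $s=y$ and $F'(y)$ exists. So the derivative in $y$ exists and equals $a(t-y)p(t-y,t)F'(y)$. For $y>t$ the first term is constant, and the second is piecewise differentiable by Convention \ref{conv}(b). Thus $G_z(t,\cdot,0)$ is piecewise differentiable, and hence piecewise continuous.

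The substitution $u=t-x$ maps lines to lines. By Equation \eqref{eq:dict}, it remains to study $m$ and $b$, and one lemma handles the integrals in both.

\begin{lem}\label{lem:int}
Let $k(r,s)$ be Borel, bounded on bounded sets, zero for $r<0$, and continuous in $r$ at every $r\notin Z$. Then
\[
I_k(t,u)=\iint_{u\le r\le t-s}k(r,s)\dd r\dd F(s)
\]
is locally Lipschitz. Its restriction to a line is differentiable at every point where each of the quantities $t$, $u$, $t-u$ either is constant on the line or lies outside $D$. In particular, that restriction is piecewise differentiable.
\end{lem}
\begin{IEEEproof}
The inner integral $1_{\{s\le t-u\}}\int_u^{t-s}k(r,s)\dd r$ vanishes for $s>t$ and is locally Lipschitz in $(t,u)$, uniformly in $s$. At a point as in the statement, it is differentiable along the line unless $t$ varies and $t-s\in Z$, or $t-u$ varies and $s=t-u$. This excludes finitely many $s>0$. None of them is in $Z$, since otherwise $t\in D$ in the first case and $t-u\in D$ in the second. They therefore form an $F$-null set, and bounded convergence applies to the difference quotients.
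\end{IEEEproof}

For a function $f(t,u)$ and a fixed $u$, write $\nabla_\delta f(t)=(f(t,u+\delta)-f(t,u))/\delta$. Call $f$ \emph{regular} if
\begin{itemize}
\item[(R1)] for every $u$, the function $f(\cdot,u)$ is continuous, and is differentiable outside $D$;
\item[(R2)] whenever $|u|\notin D$, the quotients $\nabla_\delta f$ converge uniformly on every $[0,T]$ as $\delta\to0$.
\end{itemize}
A regular function is piecewise differentiable along every line. This is immediate when $t$ or $u$ is constant on the line. On any other line we have $t,|u|\notin D$ outside a locally finite set, and at such points
\[
f(t+\varepsilon,u+\delta)-f(t,u)=\delta f_u(t+\varepsilon,u)+\varepsilon f_t(t,u)+o(|\delta|+|\varepsilon|).
\]
Here $f_u(\cdot,u)$ is continuous, being a locally uniform limit of continuous functions, so $f$ is differentiable at $(t,u)$.

\emph{Step 2: The initial terms.} The functions
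\[
b_0(t,u)=\iiint_{x\le-u,\ z>t}h\dd x\dd y\dd z,\qquad
m_0(t,u)=\PP(\Delta_0\le-u,\ W_0=0)+\iiint_{y\le-u,\ z\le t}\frac{p(0,z)}{q(0,z)}\,h\dd x\dd y\dd z
\]
are regular. Both vanish for $u>0$, and the probability in $m_0$ is covered by Assumption \ref{as:2}(5). As a function of $t$, or of $-u$, each triple integral is an indefinite integral of a weighted slice of $h$. The slices are $L^1$-continuous outside $Z$, and the weight $p(0,z)/q(0,z)$ is continuous, so the fundamental theorem of calculus gives (R1). It also gives (R2), because the weights are bounded uniformly over $t\le T$. The argument for (R1) applies to $b_0(\cdot,-\infty)$ as well.

\emph{Step 3: The idle part.} Since $q(v,t)=q(0,t)/q(0,v)$, Equation \eqref{eq:idle} says that
\begin{equation}\label{eq:mfactor}
m(t,u)=q(0,t)\big(m_0(t,u)+I_k(t,u)\big),\qquad k(r,s)=\frac{a(r)\,p(r,r+s)}{q(0,r+s)}\quad(r\ge0).
\end{equation}
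The factor $q(0,t)$ is differentiable outside $Z$. By Step 2 and Lemma \ref{lem:int}, $m$ is piecewise differentiable along every line, and so is $M$.

\emph{Step 4: The busy part.} We show that $b$ is regular. Fix $u\in[-\infty,\infty)$, and put $\ell(r,s)=\ell(r)=a(r,u)/p(0,r)$ for $r\ge0$. Equation \eqref{eq:b} says that
\[
b(t,u)=p(0,t)\Big(b_0(t,u)+\int_0^t\ell(r)\dd r-I_\ell(t,0)\Big).
\]
Step 2 and Lemma \ref{lem:int} give (R1). The case $u=-\infty$ proves the assertion on $M(t,\infty)=1-b(t,-\infty)$.

For (R2), fix $T$ and a real $u$ with $|u|\notin D$. Equation \eqref{eq:b} is linear, and its kernel does not depend on $u$. Applying \eqref{eq:gronwall} to $w=\nabla_\delta b-\nabla_\varepsilon b$ therefore gives
\[
\sup_{[0,T]}|\nabla_\delta b-\nabla_\varepsilon b|\le e^{\Lambda T}\Big(\sup_{[0,T]}|\nabla_\delta b_0-\nabla_\varepsilon b_0|+\Lambda\int_0^T|\nabla_\delta m(r)-\nabla_\varepsilon m(r)|\dd r\Big).
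\]
As $\delta,\varepsilon\to0$, the first term on the right tends to zero by Step 2. By Equation \eqref{eq:mfactor}, Step 2, and Lemma \ref{lem:int}, the quotients $\nabla_\delta m(r)$ are uniformly bounded for $r\le T$ and small $\delta$, and they converge whenever $r-u\notin D$. So the second term tends to zero by bounded convergence. The quotients $\nabla_\delta b$ are thus uniformly Cauchy, which is (R2).

Hence $b$ is piecewise differentiable along every line. By Equation \eqref{eq:dict} and Step 3, so is $\Phi$. This proves part (iii) and completes the proof of Theorem \ref{thm:main}. \hfill$\blacksquare$

\end{document}
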